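# A short proof of the decomposition theorem and the Betti number formula for torus actions of complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agustín Vicente and Langlois described the decomposition theorem for the contraction map of a normal variety with a torus action of complexity one. From it they derived an algorithm for the intersection cohomology Betti numbers. We give a short direct proof of these results, in the sharper form later obtained with Bonala. One top-degree computation on the fibres, which are curves, determines the supports, shifts, local systems and multiplicities at once.

## 1. Results

Varieties are complex and irreducible. Sheaves have rational coefficients, functors are derived, and $IC_Z$ is normalized to be perverse. We put $P_Z(t)=\sum_j\dim IH^j(Z)\,t^j$.

### 1.1. Setting

Let $T=(\mathbb C^*)^n$, with character lattice $M$ and dual lattice $N$. Let $X$ be a normal variety of dimension $d=n+1$ with a faithful $T$-action. Let $Y$ be the smooth projective curve with $\mathbb C(Y)=\mathbb C(X)^T$, and let $\rho$ be its genus.

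By [AH, AHS], $X$ is given by a divisorial fan $\mathscr E$, which is a finite set of polyhedral divisors $D=\sum_y D_y\cdot[y]$. Each $D$ has a dense open *locus* $Y_D\subseteq Y$ and a strictly convex *tail* cone $\sigma\subseteq N_{\mathbb Q}$. For $y\in Y_D$, the coefficient $D_y$ is a polyhedron with recession cone $\sigma$, and $D_y=\sigma$ for almost all $y$. We put $D_y=\emptyset$ for $y\notin Y_D$. If $Y_D=Y$, then $\deg D=\sum_yD_y$ is contained in $\sigma$. Set
$$D(m)=\sum_{y\in Y_D}\min\langle m,D_y\rangle\,[y],\qquad \mathcal A_D=\bigoplus_{m\in\sigma^\vee\cap M}\mathcal O_{Y_D}(D(m))\chi^m,$$
$$\tilde X_D=\operatorname{Spec}_{Y_D}\mathcal A_D,\qquad X_D=\operatorname{Spec}\Gamma(Y_D,\mathcal A_D).$$

The $X_D$ form an open cover of $X$. The $\tilde X_D$ glue to a normal variety $\tilde X$ with an invariant morphism $\gamma:\tilde X\to Y$. The natural map $\pi:\tilde X\to X$ is the *contraction map*. It is proper, birational and equivariant, and $\pi^{-1}(X_D)=\tilde X_D$.

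Let $E\subset X$ be the image of the exceptional locus of $\pi$. By Zariski's main theorem, the fibres of $\pi$ are connected, and they have positive dimension exactly over $E$.

We write $V_\Delta$ for the toric variety of a fan or cone $\Delta$, $O_\tau$ for the orbit of a cone $\tau$, and $T_\tau$ for its stabilizer. We write $g_\tau$ and $h_\Delta$ for Stanley's toric $g$- and $h$-polynomials evaluated at $t^2$. We also use the following notation.

- $\Sigma$ is the fan generated by the tails, and $\Sigma/\tau$ is the fan of $\overline{O_\tau}\subseteq V_\Sigma$.
- $\Sigma_y$ is the fan in $N_{\mathbb Q}\times\mathbb Q$ generated by the cones $C_y(D)=\operatorname{cone}(\sigma\times\{0\}\cup D_y\times\{1\})$ and $\sigma\times\mathbb Q_{\le0}$, for $D\in\mathscr E$.
- $HF$ is the set of $\tau\in\Sigma$ such that, for some $D\in\mathscr E$ with $Y_D=Y$, the cone $\tau$ is a face of the tail of $D$ and meets $\deg D$.
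- $s_\tau$ is the coefficient of $t^{\dim\tau-1}$ in $g_\tau$.

### 1.2. Statements

**Theorem 1.**

(a) *There is a bijection $O\mapsto\tau_O$ from the orbits in $E$ to $HF$, with $\operatorname{codim}O=\dim\tau_O+1$, and*
$$\pi_*IC_{\tilde X}\simeq IC_X\oplus\bigoplus_{O\subseteq E}IC_{\bar O}^{\oplus s_{\tau_O}}.$$

(b) *If $\tilde X$ is rationally smooth, then $s_{\tau_O}$ is $1$ when $\operatorname{codim}O=2$ and is $0$ otherwise.*

(c) *There is a finite subgroup $G\subset T$ with the following properties. The map $\tilde X/G\to X/G$ is the contraction map of the $T/G$-variety $X/G$. The image of its exceptional locus is $E/G$, and the points of $E/G$ have connected stabilizers. Moreover $IH^*(X/G)\simeq IH^*(X)$ and $IH^*(\tilde X/G)\simeq IH^*(\tilde X)$.*

**Theorem 2.** *If $X$ is complete, then*
$$P_X=(1+2\rho t+t^2)h_\Sigma+\sum_{y\in Y}\big(h_{\Sigma_y}-(1+t^2)h_\Sigma\big)-\sum_{\tau\in HF}s_\tau\,t^{\dim\tau+1}h_{\Sigma/\tau}.$$

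If every nonempty coefficient $D_y$ equals its tail, then $\Sigma_y$ is the fan of $V_\Sigma\times\mathbb P^1$ and the term of $y$ vanishes. So the middle sum may be taken over the finite support of $\mathscr E$.

### 1.3. Previous work and what is new

Theorem 1 contains [AL2, Theorem 1.1]. Our parts (c) and (b) give its parts (i) and (iii). Its part (ii) assumes connected stabilizers and allows unspecified shifts and multiplicities, so it follows from (a).

Theorem 2 is the Betti number theorem of [AL2, §5.5] with its recursion solved. We derive the recursion itself in §6.

The best previously known statements are due to Agustín Vicente, Bonala and Langlois [ABL, Theorems A and C]. They remove the shifts and the hypothesis on stabilizers, and they obtain the closed formula with the numbers $s_\tau$. The formula for $P_{\tilde X}$ comes from [AL1]. **The statements above are therefore known. What is new is the proof.**

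The earlier route has three stages.

1. [AL1] computes $P_{\tilde X}$ by desingularization, an adaptation of the toric decomposition theorem, and induction on dimension.
2. [AL2] adds a stratification of $\pi$, local structure results with Seifert torus bundles, a purity theorem, relative $g$-invariants, and inversion in an incidence algebra.
3. [ABL] continues this programme, and prepares its Theorem A with a study of pullbacks of intersection complexes along finite quotients.

Our proof of Theorems 1 and 2 (§§2–5) uses none of this machinery, no result of these three papers, and no induction. It rests on two observations.

- The decomposition of $\pi_*IC_{\tilde X}$ is determined by its top stalk degree along each orbit. That stalk is an $H^2$ of a curve, so it can be computed on the open set where $\tilde X$ is a product.
- The contribution of a special fibre of $\gamma$ to $P_{\tilde X}$ need not be computed, because the same contribution occurs for the toric map $V_{\Sigma_y}\to\mathbb P^1$.

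Reading off summands from the top degree is modelled on the treatment of semismall maps by Borho and MacPherson [BM]. Working with $\gamma$ is mentioned as a possible alternative in the introduction of [AL1], but is not carried out there.

## 2. Standard facts

We use three general results.

**(I1)** [GM] The complex $IC_Z(L)$ is Verdier dual to $IC_Z(L^\vee)$. For $q>-\dim Z$, the support of $\mathcal H^q(IC_Z(L))$ has dimension less than $-q$. This condition and its dual characterize $IC_Z(L)$ among extensions of $L[\dim Z]$. The formation of $IC$ is local in the analytic topology and compatible with products.

**(I2)** [BBD, 6.2.5; Sa] If $f:A\to B$ is proper, then $f_*IC_A$ is a finite direct sum of shifted intersection complexes $IC_Z(L)[-k]$.

**(I3)** [St, DL, Fi] On a toric variety $V$, the sheaf $\mathcal H^{j-\dim V}(IC_V)$ is constant along $O_\tau$, and its rank there is the coefficient of $t^j$ in $g_\tau$. The polynomial $g_\tau$ is even, and has degree less than $\dim\tau$ if $\tau\neq0$. For a complete fan $\Delta$, we have $P_{V_\Delta}=h_\Delta$.

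We also use three well-known properties of $\tilde X$, which can be read off from its definition.

**(G1)** *The map $(\pi,\gamma):\tilde X\to X\times Y$ is finite.* Indeed, it is proper because $\pi$ is, and affine because each $\tilde X_D\to Y$ is. Thus $\tilde X$ is the normalization of the closed graph of $X\dashrightarrow Y$.

**(G2)** *Over a dense open set $Y'\subseteq Y$ we have $\gamma^{-1}(Y')=Y'\times V_\Sigma$, and this set meets $\tilde X_D$ in $Y'\times V_\sigma$.* Take for $Y'$ the set of $y$ at which every $D_y$ equals its tail.

**(G3)** (Compare [KKMS, Ch. IV].) *Over a small disc around $y\in Y$, the map $\gamma$ is isomorphic to the toric map $\gamma_y:V_{\Sigma_y}\to\mathbb P^1$ over a small disc around $0$.* Indeed, let $z$ be a uniformizer at $y$. Near $y$, the sheaf $\mathcal A_D$ is spanned over $\mathcal O_Y$ by the $z^k\chi^m$ with $(m,k)\in C_y(D)^\vee$. So near $y$, the map $\gamma$ is the pullback of $\gamma_y$ along the étale map $z$.

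## 3. The fibres of $\pi$

Suppose $Y_D=Y$, and let $\tau$ be a face of the tail $\sigma$ of $D$. Since $\sigma^\vee\cap\tau^\perp$ is a face of $\sigma^\vee$, the pieces of $\mathcal A_D$ with $m\notin\tau^\perp$ form an ideal. So the fixed locus of $T_\tau$ in $\tilde X_D$ is
$$F_\tau=\operatorname{Spec}_Y\bigoplus_{m\in\sigma^\vee\cap\tau^\perp\cap M}\mathcal O_Y(D(m))\chi^m=\operatorname{Spec}_Y\mathcal A_D^{T_\tau}.$$
The invariants of a normal domain form a normal domain. Hence $F_\tau$ is normal and irreducible. It contains $Y'\times O_\tau$ as a dense open set.

**Lemma 3.** *Let $O\subseteq E$ be an orbit, and let $W=\pi^{-1}(O)$ with its reduced structure.*

(a) *Every orbit in $W$ has dimension $\dim O$. There is a nonzero cone $\tau=\tau_O\in\Sigma$ with $W\cap\gamma^{-1}(Y')=Y'\times O_\tau$.*

(b) *The map $W\to O$ is smooth and proper, and its fibres are connected curves.*

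(c) *The map $O\mapsto\tau_O$ is a bijection from the orbits in $E$ to $HF$.*

In particular, $E$ has finitely many orbits, and $\operatorname{codim}O=\dim\tau_O+1$. These facts are known (compare [AL2, §§2.1, 3.1]), and we prove them directly.

*Proof.* (a) Choose $D$ with $O\subseteq X_D$. The fibres over $O$ are connected, complete, of positive dimension, and finite over $Y$ by (G1). So they are curves mapping onto $Y$. Hence $Y_D=Y$, and $W\to O\times Y$ is finite, surjective and equivariant.

It follows that the stabilizer of every point of $W$ has finite index in the stabilizer $T_O$ of $O$. This gives the first claim. A face of $\sigma$ is determined by its span, so at most one face $\tau$ has $T_\tau=T_O^\circ$. Since $W$ meets $\{y\}\times V_\sigma$ for every $y\in Y'$, such a face exists and $W\cap\gamma^{-1}(Y')=Y'\times O_\tau$. Finally, $\tau\ne0$ because $W$ is not dense in $\tilde X$.

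(b) The set $W$ is locally closed, is fixed pointwise by $T_\tau$, and contains $Y'\times O_\tau$. So it is open in $F_\tau$, and hence normal. Its singular locus is $T$-stable and has codimension at least two, whereas every orbit in $W$ has codimension one. Thus $W$ is smooth. An equivariant map from a smooth variety to an orbit is a submersion, which proves (b).

(c) The map is injective, since $O=\pi(Y'\times O_{\tau_O})$. Let $Y_D=Y$ and let $\tau$ be a face of $\sigma$. Note that $\deg D(m)=\min\langle m,\deg D\rangle\geq0$ for $m\in\sigma^\vee$.

Suppose $\tau$ meets $\deg D$. Then $\deg D(m)=0$ for all $m\in\sigma^\vee\cap\tau^\perp$. So the weight spaces of $\mathbb C[\pi(F_\tau)]$ have dimension at most one, and its weights lie in $\tau^\perp$. Hence $\dim\pi(F_\tau)\le n-\dim\tau<\dim F_\tau$, and therefore $\pi(F_\tau)\subseteq E$. For $y\in Y'$, the orbit $O=\pi(\{y\}\times O_\tau)$ then has $\tau_O=\tau$.

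Suppose $\tau$ misses $\deg D$. Take $m$ in the relative interior of $\sigma^\vee\cap\tau^\perp$. Then $\deg D(m)>0$, and after scaling $m$ we may assume that $m\in M$ and that $D(m)$ is integral and very ample. The ratios of the functions $f\chi^m\in\mathbb C[X_D]$ separate the orbits $\{y\}\times O_\tau$ for $y\in Y'$. So $\pi(Y'\times O_\tau)$ is not a single orbit, and $\tau$ is not of the form $\tau_O$. ∎

## 4. Proof of Theorem 1

### Part (a)

Put $K=\pi_*IC_{\tilde X}$.

**Step 1: the top stalk.** Let $O\subseteq E$ be an orbit of dimension $e$, and let $\tau=\tau_O$, so that $d-e=\dim\tau+1$. We claim that
$$\mathcal H^j(K)|_O=0\quad\text{for }j>-e,\qquad\mathcal H^{-e}(K)|_O\simeq\mathbb Q_O^{\,s_\tau}.\tag{1}$$

Let $W=\pi^{-1}(O)$ and $W'=Y'\times O_\tau$. By (G1), $W\setminus W'$ is finite over $O$. The sheaves $\mathcal F^q=\mathcal H^q(IC_{\tilde X})|_W$ have three properties.

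1. $\mathcal F^q=0$ if $q+d$ is odd, by (G3) and (I3).
2. $\mathcal F^q=0$ if $q\ge-e$. Indeed, by (I1) the support of $\mathcal H^q(IC_{\tilde X})$ then has dimension less than $e$. It is $T$-stable, and every orbit in $W$ has dimension $e$.
3. $\mathcal F^{-e-1}|_{W'}=0$ and $\mathcal F^{-e-2}|_{W'}\simeq\mathbb Q_{W'}^{\,s_\tau}$, by (G2) and (I3).

Proper base change gives a spectral sequence
$$E_2^{p,q}=R^p\pi_*\mathcal F^q\ \Longrightarrow\ \mathcal H^{p+q}(K)|_O.$$
The fibres are curves, so only $0\le p\le2$ occurs, and $d_2$ is the only possible differential. It vanishes by property 1.

By property 3, the support of $\mathcal F^{-e-1}$ is finite over $O$, so this sheaf has no higher direct images. With property 2, this shows that the only possibly nonzero term with $p+q\ge-e$ is $R^2\pi_*\mathcal F^{-e-2}$.

Let $u:W'\to W$ be the inclusion. For any sheaf $\mathcal G$ on $W$ we have $R^2\pi_*\mathcal G=R^2\pi_*(u_!u^*\mathcal G)$, because the support of $\mathcal G/u_!u^*\mathcal G$ is finite over $O$. Hence
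$$R^2\pi_*\mathcal F^{-e-2}\simeq R^2\pi_*\mathbb Q_W^{\,s_\tau}\simeq\mathbb Q_O^{\,s_\tau}.$$
The last isomorphism is integration over the fibres, using Lemma 3(b). This proves (1).

**Step 2: the summands.** The map $\pi$ is an isomorphism over $X\setminus E$. So by (I2), $K$ is the direct sum of $IC_X$ and of nonzero complexes $IC_Z(L)[-k]$ with $Z\subseteq E$.

Fix such a summand. Since $K$ is self-dual, it also has a summand $IC_Z(L')[-|k|]$, with $L'=L$ or $L^\vee$. Since $E$ has finitely many orbits, the general point $x$ of $Z$ lies in an orbit $O$ with $Z\subseteq\bar O$. Then $\mathcal H^{|k|-\dim Z}(K)_x\ne0$, and (1) gives
$$|k|-\dim Z\le-\dim O\le-\dim Z.$$
Thus $k=0$ and $Z=\bar O$. We may therefore write
$$K\simeq IC_X\oplus\bigoplus_{O\subseteq E}IC_{\bar O}(L_O),$$
where $L_O$ is a local system, possibly zero, on a dense open subset of $O$.

By (I1), on a small enough dense open subset of $O$, only $IC_{\bar O}(L_O)$ contributes to $\mathcal H^{-\dim O}(K)$. Its contribution is $L_O$. By (1), $L_O$ is constant of rank $s_{\tau_O}$. ∎

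### Part (b)

If $\tilde X$ is rationally smooth, then $IC_{\tilde X}=\mathbb Q[d]$. By (G2) and (I3), $g_\tau=1$ for all $\tau\in\Sigma$. So $s_\tau$ is $1$ if $\dim\tau=1$ and $0$ otherwise. ∎

### Part (c)

We use a standard lemma (compare [Ki, Lemma 2.12]).

**Lemma 4.** *Let a torus act on a variety $A$, and let $G$ be a finite subgroup of the torus. Let $f:A\to B$ be finite, surjective and $G$-invariant, with $\mathbb C(B)=\mathbb C(A)^G$. Then $IH^*(A)\simeq IH^*(B)$.*

*Proof.* A finite direct image preserves the support and cosupport conditions of (I1). The direct summand $(f_*IC_A)^G$ thus satisfies them, and it is generically $\mathbb Q[\dim B]$. So it is $IC_B$, and $IH^*(B)=IH^*(A)^G$. The torus is connected, so it acts trivially on $IH^*(A)$. ∎

Let $\ell$ be a common multiple of the orders of the finitely many groups $T_O/T_O^\circ$ with $O\subseteq E$. Let $G$ be the kernel of the $\ell$-th power map of $T$. The quotients by $G$ exist because $X$ and $\tilde X$ have $T$-stable affine covers.

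The variety $\tilde X/G$ is normal, birational to $X/G$, and finite over $(X/G)\times Y$. So it is the normalized graph of $X/G\dashrightarrow Y$, and $\tilde X/G\to X/G$ is the contraction map by (G1). Its fibres are images of fibres of $\pi$ under a finite map. They therefore have positive dimension exactly over $E/G$.

The stabilizer in $T/G$ of the image of $x\in E$ is $T_xG/G$. The $\ell$-th power map identifies this group with $\{a^\ell:a\in T_x\}=T_x^\circ$, which is connected. Lemma 4 gives the two isomorphisms. ∎

## 5. Proof of Theorem 2

**Lemma 5.** *Let $f:A\to B$ be a morphism to a smooth projective curve which, over a dense open set $B'$, is a projection $B'\times V\to B'$. Assume that $f_*IC_A$ is a direct sum of shifted intersection complexes. Let $p_b(t)$ be the Poincaré polynomial of the stalk of $f_*IC_A[-\dim A]$ at $b$. Then*
$$P_A=P_BP_V+\sum_{b\in B}(p_b-P_V).$$

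*Proof.* Over $B'$, the cohomology sheaves of $f_*IC_A[-\dim A]$ are constant, with stalks $IH^*(V)$. So the summands with support $B$ have constant local systems, and they add up to $\bigoplus_jIH^j(V)\otimes\mathbb Q_B[-j]$. They contribute $P_BP_V$. The other summands are supported at points. Taking stalks shows that those at $b$ contribute $p_b-P_V$. ∎

Now let $X$ be complete. Then $\gamma$ is proper and $V_\Sigma$ is complete. Over $\mathbb P^1\setminus\{0\}$, the map $\gamma_y$ is a product with fibre $V_\Sigma$. Near $0$, it agrees with $\gamma$ near $y$, by (G3). So $\gamma_y$ is proper, and its stalk polynomial at $0$ equals the stalk polynomial $p_y$ of $\gamma$.

By (I2), Lemma 5 applies to both maps. It gives
$$P_{\tilde X}=(1+2\rho t+t^2)h_\Sigma+\sum_y(p_y-h_\Sigma),\qquad h_{\Sigma_y}=(1+t^2)h_\Sigma+(p_y-h_\Sigma).$$
Eliminating $p_y$, we get
$$P_{\tilde X}=(1+2\rho t+t^2)h_\Sigma+\sum_y\big(h_{\Sigma_y}-(1+t^2)h_\Sigma\big).\tag{2}$$

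Taking hypercohomology in Theorem 1(a) gives
$$P_X=P_{\tilde X}-\sum_{O\subseteq E}s_{\tau_O}\,t^{\operatorname{codim}O}P_{\bar O}.\tag{3}$$

Fix $y\in Y'$ and put $\tau=\tau_O$. By (G1) and Lemma 3, $\pi$ restricts to a finite surjection
$$\{y\}\times\overline{O_\tau}\to\bar O.\tag{4}$$
Over $O$, this map is the quotient by the finite subgroup $T_O/T_\tau$ of $T/T_\tau$. Lemma 4 gives $P_{\bar O}=h_{\Sigma/\tau}$. Substituting this and (2) into (3) proves Theorem 2. ∎

For threefolds, $s_\tau=1$ and $h_{\Sigma/\tau}=1+t^2$ when $\tau$ is a ray, while $s_\tau=0$ when $\dim\tau=2$. This is the correction term in [AL2, Theorem 1.2].

## 6. Complement: the recursion of [AL2]

The proofs of Theorems 1 and 2 are complete. The theorem of [AL2, §5.5] states (2) and (3) with a Laurent polynomial $S_O(t)$ in place of $s_{\tau_O}$, namely the generating function of the multiplicities of the shifts of $IC_{\bar O}$. It then gives local identities that determine $S_O$ recursively. Since we have shown that $S_O(t)=s_{\tau_O}$, these identities are no longer needed to compute $P_X$. We derive them for completeness.

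As in that theorem, assume that the stabilizers of the points of $E$ are connected. In this section only, we use two more general facts.

**(I4)** [Sp; Br, §6] Let $f:A\to B$ be the relative spectrum of a finitely generated, nonnegatively graded algebra with degree-zero part $\mathcal O_B$. Let $\iota:B\to A$ be the zero section. Then $f_*\mathcal G\to\iota^*\mathcal G$ is an isomorphism for every $\mathbb C^*$-equivariant constructible complex $\mathcal G$.

**(I5)** [Sa, §4.5] As a complex of mixed Hodge modules, $IC_A$ is pure. Functors $f_*$ do not decrease weights, and functors $f^*$ do not increase them. A pure complex is a direct sum of shifted intersection complexes.

**Decomposability.** Let $D$ have locus $Y$ and describe an open subset of $X$. We check that $D(m)$ is principal whenever $m\in\sigma^\vee\cap M$ and $\deg D(m)=0$. This property is called decomposability in [AL2].

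The face $\tau=\sigma\cap m^\perp$ meets $\deg D$. By Lemma 3, $\pi(F_\tau)$ has a dense orbit, and its stabilizer is $T_\tau$ by connectedness. So $m+m_1=m_2$ for two weights $m_1,m_2$ of $\mathbb C[\pi(F_\tau)]$. Each $D(m_i)$ has degree zero and a nonzero section, so it is principal. The inequality $D(m)+D(m_1)\le D(m_2)$ is an equality, since both sides have degree zero. Hence $D(m)$ is principal.

**Slices.** Let $O\subseteq E$ be an orbit. Choose a $T$-stable affine open set $U$ in which $O$ is closed. Invariant functions on $U$ are constant, because $\gamma(\pi^{-1}U)=Y$. So $O$ is the only closed orbit of $U$.

Write $T=T'\times T_O$, so that $T'\simeq O$. Extend a basis of characters of $T'$ from $O$ to semi-invariant functions on $U$. Their zero sets are closed, $T$-stable and disjoint from $O$, hence empty. These functions define an equivariant map $U\to T'$, and so
$$U\simeq T'\times X_{\bar D_O},\qquad\pi^{-1}(U)\simeq T'\times\tilde X_{\bar D_O}.$$
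Here $\bar D_O$ is a polyhedral divisor for the fibre over $1$, viewed as a $T_O$-variety. It is the pointed polyhedral divisor of [AL2]. By Lemma 3(a), it has locus $Y$ and full-dimensional tail $\tau_O$.

**The local formula.** A lattice vector in the interior of the tail contracts $X_{\bar D_O}$ to its fixed point, and contracts $\tilde X_{\bar D_O}$ to a section $\iota$ of $\gamma$. By (I4), $\gamma_*IC\simeq\iota^*IC$ for the intersection complex of $\tilde X_{\bar D_O}$. By (I5), this complex is pure; this is the purity argument of [Sp, Br].

So Lemma 5 applies. By (G3) and (I3) we have $p_y=g_{C_y(\bar D_O)}$, which equals $g_{\tau_O}$ outside the support of $\bar D_O$. Thus
$$P_{\tilde X_{\bar D_O}}=(1+2\rho t+t^2)\,g_{\tau_O}+\sum_y\big(g_{C_y(\bar D_O)}-g_{\tau_O}\big).\tag{5}$$

**The recursion.** For orbits in $E$, write $O'\preceq O$ if $O\subseteq\overline{O'}$. For $x\in O$, put
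$$R_{O',O}=\sum_i\dim\mathcal H^i(IC_{\overline{O'}})_x\,t^i.$$
Take stalks at $x$ in Theorem 1(a), and apply (I4) to the slice $X_{\bar D_O}$. This gives
$$t^{-d}\big(P_{\tilde X_{\bar D_O}}-P_{X_{\bar D_O}}\big)=\sum_{O'\preceq O}S_{O'}R_{O',O}.\tag{6}$$
The matrix $R$ is triangular with diagonal entries $t^{-\dim O}$, so it is invertible over $\mathbb Z[t,t^{-1}]$. Therefore
$$S_O=\sum_{O'\preceq O}(R^{-1})_{O',O}\big(P_{\tilde X_{\bar D_{O'}}}-P_{X_{\bar D_{O'}}}\big)t^{-d}.\tag{7}$$

Formulas (5) and (7) are the identities of [AL2, §5.5]. There, the remaining input $P_{X_{\bar D_O}}$ is obtained by applying the classical cone formula [Fi, Lemma 2.1] to a projective variety of smaller dimension. That step can also be dropped. With connected stabilizers, the finite map (4) is bijective by Lemma 3(a). Hence $R_{O',O}=t^{-\dim O'}g_{\tau_O/\tau_{O'}}$, where $\tau_O/\tau_{O'}$ is the image of $\tau_O$ in $\Sigma/\tau_{O'}$. Then (6) becomes the closed formula
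$$P_{X_{\bar D_O}}=P_{\tilde X_{\bar D_O}}-\sum_{\tau\in HF,\ \tau\subseteq\tau_O}s_\tau\,t^{\dim\tau+1}\,g_{\tau_O/\tau}.$$
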